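# Macroscopic phase separation with oscillating wells: first and second order Γ-limits in the subcritical regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\int_\Omega W(x/\delta,u)+\varepsilon^2|\nabla u|^2\,dx$ for $\varepsilon\ll\delta$, where the vector-valued wells of $W$ move periodically and may jump. Cristoferi, Fonseca and Ganedi computed a Γ-limit at order $\varepsilon/\delta$ and left the next order open. We show that the compactness part of their theorem fails, and we identify the first order Γ-limit in topologies in which the energies are equicoercive. We then identify the second order Γ-limit, at order $\varepsilon$, in every dimension and for every rate $\varepsilon/\delta\to0$. For this we assume a Peierls condition on the sharp interface energy. We verify it for all continuous separated wells and for classes of discontinuous wells.

## 1. Introduction

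### 1.1 Setting

Let $\Omega\subset\mathbb R^N$ be bounded, open and Lipschitz, and let $Q=(0,1)^N$. Let $\delta_n\to0$ and $\eta_n:=\varepsilon_n/\delta_n\to0$. For $u\in H^1(\Omega;\mathbb R^M)$ set
$$G_n(u)=\int_\Omega W(x/\delta_n,u)+\varepsilon_n^2|\nabla u|^2\,dx,\qquad G_n^1=\eta_n^{-1}G_n .$$
We always assume the following.

- **(H1)** $W(y,p)\ge0$ is $\mathbb Z^N$-periodic in $y$. The cube $Q$ is partitioned into finitely many open polyhedra $E_l$, and $W=W_l$ on $E_l$, with $W_l$ locally Lipschitz on $\overline{E_l}\times\mathbb R^M$.
- **(H2)** For $y\in\overline{E_l}$, the zeros of $W_l(y,\cdot)$ are $a_l(y)$ and $b_l(y)$. These are Lipschitz functions and may coincide.
- **(H3)** For some $c_0>0$, $W\le c_0(1+|p|^2)$, and $W\ge|p|^2/c_0$ when $|p|\ge c_0$.

These are the hypotheses of [CFG] without its quadratic bounds near the wells. We prescribe the zeros on all of $\overline{E_l}$, as is needed for the uniform positivity of $W$ away from the wells that [CFG] uses.

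Write $a,b$ for the periodic wells, $\Sigma=\bigcup_l\partial E_l+\mathbb Z^N$, $\mathcal H=\mathcal H^{N-1}$ and $\mathbb T_L=\mathbb R^N/L\mathbb Z^N$. With $W^\pm$ the one-sided limits of $W$, which agree off $\Sigma$, let
$$d_W(y,p,q)=\inf_{\gamma(-1)=p,\ \gamma(1)=q}\ \int_{-1}^02\sqrt{W^-(y,\gamma)}\,|\gamma'|+\int_0^12\sqrt{W^+(y,\gamma)}\,|\gamma'| .$$
Define the measures
$$\mu_\eta[v]=\big(\eta^{-1}W(y,v)+\eta|\nabla v|^2\big)\mathcal L^N\quad(\eta>0),\qquad \mu_0[v]=d_W(y,v^-,v^+)\,\mathcal H\llcorner J_v .$$
A map $v$ is *sharp* if $v\in\{a,b\}$ a.e., the set $\{v=b\}$ has locally finite perimeter in $O=\{y\notin\Sigma:a(y)\ne b(y)\}$, and $\mu_0[v]$ is finite on bounded sets. *Admissible* means $H^1$ if $\eta>0$, and sharp if $\eta=0$.

We identify $u$ on $\Omega$ with $v=u(\delta_n\cdot)$ on $\Omega_n=\Omega/\delta_n$. Then $G_n^1(u)=\delta_n^N\mu_{\eta_n}[v](\Omega_n)$.

### 1.2 Previous results

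Let $\widetilde G^1(w)=\mu_0[w](\mathbb T_1)$ for sharp periodic $w$, and $+\infty$ otherwise. The main theorem of [CFG] states that $G_n^1$ Γ-converges, for strong two-scale convergence, to
$$G^1(u)=\int_\Omega\widetilde G^1(u(x,\cdot))\,dx .$$
It also states that sequences of bounded energy are precompact for that convergence. The authors expect macroscopic phase separation at the next order. They leave this open, noting the difficulty that $\min G^1$ can be positive.

The closest other results I know are the following.

- For fixed $\delta$, the sharp interface limit with moving wells is treated in [CG] and [CFG], and under low regularity in [CDP].
- Higher order expansions with oscillating wells are known for $N=M=1$ and an explicit potential [BZ].
- For fixed wells and $\varepsilon\ll\delta$, surface energies are known in scalar models with an oscillating gradient term [ABC] or an oscillating forcing term [DLN].
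- Fixed vector-valued wells are treated for $N=1$ in [CD]. That paper reports that in higher dimensions the existing results for oscillating potentials require $M=1$ and a potential of product form.

### 1.3 The first order

**Example.** Let $M=2$, $c(y)=(\cos\pi y_1,\sin\pi y_1)$ and $W(y,p)=\min_\pm|p\pm c(y)|^2$. This potential satisfies all hypotheses of [CFG], and $d_W(y,c,-c)=2$.

If $w$ is sharp and $\mathbb Z^N$-periodic, then $w\cdot c\in\{\pm1\}$ is antiperiodic in $y_1$. So $w$ jumps at least once per period on almost every line parallel to the $y_1$-axis, and $G^1\ge2|\Omega|$. On the other hand,
$$G^1_n(c(\cdot/\delta_n))=\pi^2\eta_n|\Omega|\to0 .$$
Thus $\min G_n^1\not\to\min G^1$. By the liminf inequality, minimizers have no strongly two-scale convergent subsequence. The compactness statement of [CFG] and its weak $L^2$ corollary, as stated in the arXiv version, therefore fail.

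The remedy is a multi-cell formula, as in nonconvex homogenization [M]. For $\eta\ge0$ and $\lambda\in C(\mathbb T_1;\mathbb R^M)$ let
$$e_\eta(\lambda)=\inf_{L\in\mathbb N}\ \inf_{v\text{ admissible on }\mathbb T_L}L^{-N}\Big(\mu_\eta[v](\mathbb T_L)-\int_{\mathbb T_L}\lambda\cdot v\Big),$$
$$\mathcal F(w)=\sup_{\lambda\in C(\mathbb T_1;\mathbb R^M)}\Big\{e_0(\lambda)+\int_Q\lambda\cdot w\Big\},\qquad f_{\rm hom}(p)=\sup_{\lambda\in\mathbb R^M}\{e_0(\lambda)+\lambda\cdot p\}.$$

We allow a chemical potential or periodic field $\lambda_n\to\lambda$ in $C(\mathbb T_1;\mathbb R^M)$; the basic case is $\lambda_n=0$. Put $e_n=e_{\eta_n}(\lambda_n)$, $e=e_0(\lambda)$ and
$$\mathcal G_n(u)=\frac1{\delta_n}\Big(G_n^1(u)-\int_\Omega\lambda_n(x/\delta_n)\cdot u\,dx-e_n|\Omega|\Big).$$

**Theorem A.** Assume (H1)–(H3).

1. Sequences with bounded $G_n^1$ are bounded in $L^2$. The functionals $G_n^1$ Γ-converge to $\int_\Omega\mathcal F(u(x,\cdot))\,dx$ for weak two-scale convergence, and to $\int_\Omega f_{\rm hom}(u)\,dx$ for weak $L^2$ convergence.
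2. If $w\in\{a,b\}$ a.e., then $\mathcal F(w)=\widetilde G^1(w)$. A weakly two-scale convergent sequence of bounded energy converges strongly in $L^1(\Omega\times Q)$ exactly when its limit takes values in the wells. In particular, the strong two-scale Γ-limit is $G^1$.
3. $e_n\to e$, and $\min\mathcal G_n$ is bounded.

### 1.4 The second order

We call points of $\mathbb Z^N$ *sites*. For a site $z$ let $D_z=z+(-1,1)^N$ and $\zeta_z(y)=\prod_r(1-|y_r-z_r|)_+$, so that $\sum_z\zeta_z=1$. The *excess* of a sharp map at $z$ is
$$X_\infty(v,z)=\int\zeta_z\,d\mu_0[v]-\int\zeta_z\,(\lambda\cdot v+e)\,dy .$$
Write $\|f\|_z=\int_{D_z}|f|\wedge1$. Our hypothesis is a continuum version of the Peierls condition of [PS]. It does not involve $\varepsilon_n$ or $\delta_n$.

**(P)** There are distinct $\mathbb Z^N$-periodic sharp maps $g_1,\dots,g_m$ with $X_\infty(g_i,\cdot)=0$ and the following property. For every $\rho>0$ there is $c_\rho>0$ such that every sharp $v$ on every $\mathbb T_L$ satisfies
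$$\sum_zX_\infty(v,z)\ge c_\rho\,\#\{z:\min_i\|v-g_i\|_z>\rho\},$$
where $z$ ranges over the sites of $\mathbb T_L$.

Ground states with a larger common period, as in the Example, are covered by rescaling the cell.

For a unit vector $\nu$, let $Q^\nu$ be an open unit cube centred at $0$ with two faces normal to $\nu$, chosen Borel in $\nu$. Let $g_{ij}^\nu$ equal $g_j$ on the cells $z+Q$ with $z\cdot\nu\ge0$, and $g_i$ on the others. For $i<j$, and with $T\in\mathbb N$, define
$$\sigma_{ij}(\nu)=\liminf_{T\to\infty}\frac1{T^{N-1}}\inf\Big\{\sum_{z\in TQ^\nu}X_\infty(v,z):\ v\text{ sharp},\ v=g^\nu_{ij}\text{ on }D_z\text{ for all }z\notin TQ^\nu\Big\}.\tag{1}$$
For $s\in BV(\Omega;\{1,\dots,m\})$ we write $\sigma=\sigma_{ij}(\nu)$ at points of $J_s$ with traces $i<j$ and normal $\nu$ pointing towards phase $j$.

We write $u_n\to s$ if
$$\operatorname{dist}_n(u_n,s):=\int_\Omega|u_n(x)-g_{s(x)}(x/\delta_n)|\wedge1\,dx\to0 .$$
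For sequences bounded in $L^2$, this is strong two-scale convergence in $L^1$ to $g_{s(x)}(y)$.

**Theorem B.** Assume (H1)–(H3) and (P).

1. If $\sup_n\mathcal G_n(u_n)<\infty$, a subsequence of $u_n$ converges to some $s\in BV(\Omega;\{1,\dots,m\})$.
2. Every subsequence has a further subsequence along which $\mathcal G_n$ Γ-converges to
$$\mathcal G(s)=\int_{J_s}\sigma\,d\mathcal H+\sum_i\kappa_i\,|\{s=i\}|+\int_{\partial\Omega}\tau_{s(x)}(x)\,d\mathcal H$$
on $BV(\Omega;\{1,\dots,m\})$, and to $+\infty$ elsewhere. Here $\kappa_i\in[0,\infty]$, $\min_i\kappa_i=0$, $\tau_i\in L^\infty(\partial\Omega)$, and $\infty\cdot0=0$. The surface tension is given by (1), whatever the subsequence and the rate $\eta_n\to0$.
3. If $\lambda=0$ and $e=0$, there is no boundary term.
4. If $m=2$, one can choose $\lambda_n\to\lambda$ so that $\kappa_1=\kappa_2=0$. If $\int_Qg_1\ne\int_Qg_2$, then $\lambda_n-\lambda$ can be taken constant.

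For $\lambda_n=0$ this gives, along those subsequences,
$$\min G_n=\frac{\varepsilon_n}{\delta_n}\,e_n|\Omega|+\varepsilon_n\min\mathcal G+o(\varepsilon_n).$$

To verify (P), put $d_{ab}=d_W(y,a^-,b^+)$ and define $d_{aa},d_{ba},d_{bb}$ likewise. With essential bounds taken with respect to $\mathcal H$ on $\mathbb R^N$, let
$$J=\operatorname{ess\,inf}\big[\min(d_{ab},d_{ba})-\max(d_{aa},d_{bb})\big],\qquad \omega=\operatorname{ess\,sup}|d_{aa}-d_{bb}|+\|\lambda\cdot(b-a)\|_\infty .$$

**Proposition C.** There is a constant $C_\Sigma$, depending only on $\Sigma$, with the following property. Suppose that $a_l\ne b_l$ everywhere, that $\widetilde G^1(a)-\int_Q\lambda\cdot a=\widetilde G^1(b)-\int_Q\lambda\cdot b$, and that $J>C_\Sigma\,\omega$. Then (P) holds with $g_1=a$ and $g_2=b$.

For separated wells, this applies with $\lambda=0$ in both of the following cases:

- $a$ and $b$ are continuous on $\mathbb R^N$, while $W$ may jump;
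- $M=1$, $W$ is even in $p$, and $b=-a>0$ has jumps of any size.

In the second case $\min G^1>0$ as soon as $b$ jumps. The criterion also covers vector-valued wells with sufficiently small jumps and $\int_Qa\ne\int_Qb$, with a constant $\lambda$ that balances the two energies.

**Corollary D.** Suppose that $a,b$ are continuous on $\mathbb R^N$ and nowhere equal, and that $\varepsilon_n/\delta_n^2\to\ell\in[0,\infty)$. Then the whole sequence $\varepsilon_n^{-1}G_n$ is equicoercive and Γ-converges to
$$\int_{\Omega\cap\partial^*A}\sigma_{12}(\nu_A)\,d\mathcal H+\ell\,|A|\int_Q|\nabla a|^2+\ell\,|\Omega\setminus A|\int_Q|\nabla b|^2,\qquad A=\{s=1\}.$$
For constant wells, no condition on $\varepsilon_n/\delta_n^2$ is needed and only the first term appears.

**Scope.** Condition (P) cannot simply be dropped. Take $M=1$, $W=(|p|-\prod_r\sin^2\pi y_r)^2$ and $\varepsilon_n=\delta_n^2$. Each cell can then choose its well independently with $\mathcal G_n$ bounded, so compactness fails. In general I do not give a cell formula for $\tau_i$, and I do not treat exact mass constraints.

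**Method.** Replacing the diffuse energy by the sharp one costs $o(1)$ per cell. There are about $\delta_n^{-N}$ cells, while the term we seek has size $\delta_n^{1-N}$. We therefore make this replacement only in "bad" blocks. Elsewhere we compare with randomly translated exact minimizers of a metastable problem, which produces no bulk error. Cutting out a bad block of side $R$ at tolerance $\theta$ costs $\theta R^{N-1}$, whereas the block carries excess at least $c\,\theta^{1-1/N}R^{N-1}$. This gap closes the estimate.

The use of metastable states is inspired by Pirogov–Sinai theory [PS]. Additive renormalization appears in [DLN], and formulas like (1) in [AB, BC]. I also use De Giorgi's averaging of cut-offs and the blow-up method of [FM]. Regularizing a sequence by a penalized minimization is an idea also used in [W]. Standard facts on $BV$ functions are taken from [AFP, EG].

In the proofs $n$ is large, and we often drop it from $\delta_n$ and $\eta_n$.

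## 2. Gluing and the limit at the scale of one cell

In Sections 2 and 3, $U$ is a bounded open set or a torus, and integrals are restricted to $U$.

**Lemma 1 (gluing).** Let $\varphi_k\ge0$ be finitely many Lipschitz functions with sum $1$ on $U$ and with $|\partial\{\varphi_k>0\}|=0$. Assume that at most $2^N$ of them are positive ("active") at any point, that $\sum|\nabla\varphi_k|\le\ell$ with $\ell>0$, and that $0\le\eta<1/\ell$. Let $v_k$ be admissible on $U\cap\{\varphi_k>0\}$. Let $\Delta=\max|v_k-v_l|\wedge1$, the maximum being over active indices.

Then there is a random admissible map $v$, pointwise a convex combination of the active $v_k$, such that $\mathbb Ev=\sum\varphi_kv_k$ and
$$\mathbb E\,\mu_\eta[v]\le\sum_k\varphi_k\,\mu_\eta[v_k]+C\ell\,\Delta\,\mathcal L^N+C\ell\eta\sum_k\mu_\eta[v_k]\llcorner\{\varphi_k>0,\ \Delta>0\}.$$

*Proof.* Let $r_k=\sum_{l\le k}\varphi_l$, with $r_0=0$, and let $t$ be uniform in $(0,1)$.

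*Case $\eta>0$.* Let $I=[t,t+\eta\ell]+\mathbb Z$, $\psi_k=(\eta\ell)^{-1}|[r_{k-1},r_k]\cap I|$ and $v=\sum\psi_kv_k$. Then $\sum\psi_k=1$, $\mathbb E\psi_k=\varphi_k$ and $|\nabla\psi_k|\le2/\eta$. Since $\psi_k$ vanishes where $\varphi_k$ does, $v\in H^1$.

Fix $y$. If no $r_k(y)$ lies in $I$, then $v$ equals a single $v_k$ near $y$. For given $k$ this has probability at most $\varphi_k(y)$. The remaining event has probability at most $C\eta\ell$. On it we use, for active indices,
$$W(y,v)+\max|v_k-v_l|^2\le C\Big(\sum_kW(y,v_k)+\Delta\Big).$$
This follows from (H1) if all $|v_k|\le c_0$, and from (H3) otherwise. So on that event the density of $\mu_\eta[v]$ is at most $C\Delta/\eta$ plus $C$ times the sum of the active densities.

Almost everywhere on $\{\Delta=0\}$, the map $v$ and all active $v_k$ have the same values and gradients. No error arises there.

*Case $\eta=0$.* Let $v=v_k$ on $\{r_{k-1}\le t<r_k\}$. Off the relatively closed set $S_t=\bigcup_k\{r_k=t\}$, the map $v$ locally equals one $v_k$. We have $S_t=\bigcup_k\{r_k=t,\ \varphi_k>0\}$, so the coarea formula gives
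$$\mathbb E\,\mathcal H\llcorner S_t\le C\ell\,\mathcal L^N .$$
Hence, for a.e. $t$, $\mathcal H$-almost every point of $S_t$ avoids all $\partial\{\varphi_k>0\}$ and is a Lebesgue point of the active $v_k$. A jump at such a point costs at most $C\Delta$.

Finally $v$ is sharp by Federer's criterion: a set whose essential boundary has locally finite $\mathcal H$-measure has locally finite perimeter. ∎

**Lemma 2 (covering).** Let $s$ be a finite-valued $BV$ map on $\Omega$ or on a torus, let $f$ be bounded and Borel on $J_s$, and let $\beta>0$. There are finitely many disjoint closed balls $B$ in the domain, with centres $x_B\in J_s$, and radial bumps $\varphi_B\in C_c^\infty(B;[0,1])$, such that
$$\int_{J_s}\varphi_0\,d\mathcal H+\sum_B\Big(|B|+\|\nabla\varphi_B\|_\infty|B\cap\{s\ne s_B\}|\Big)\le\beta,$$
$$\sum_Bf(x_B)\int_{H_B}\varphi_B\,d\mathcal H\le\int_{J_s}f\,d\mathcal H+\beta .$$
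Here $\varphi_0=1-\sum\varphi_B$, $H_B$ is the tangent hyperplane at $x_B$, and $s_B$ is the two-valued blow-up there. The centres can avoid a given $\mathcal H$-null set, and the radii can be smaller than a given positive function of the centre.

*Proof.* Obtain $\varphi_B$ by rescaling a fixed bump equal to $1$ on the ball of radius $1-\beta'$. At $\mathcal H$-a.e. centre, as the radius $r$ tends to $0$, the measure $\mathcal H\llcorner J_s$ blows up to the tangent hyperplane, the averages of $f$ converge, and $|B\cap\{s\ne s_B\}|=o(r^N)$. So for small $r$ each error contributed by $B$ is at most $C\beta'\mathcal H(J_s\cap B)$. Take $\beta'$ small and apply the Vitali–Besicovitch covering theorem. ∎

Under other hypotheses, the next statement is due to [CG, CFG, CDP]. The proof below needs no bound on the Euclidean length of geodesics.

**Proposition 3.**

(a) If $\sup_n\mu_{\eta_n}[v_n](U)<\infty$, a subsequence converges in $L^1(U)$ to a sharp map $v$. Moreover $\int\psi\,d\mu_0[v]\le\liminf\int\psi\,d\mu_{\eta_n}[v_n]$ for all continuous $\psi\ge0$.

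(b) If $v$ is sharp on $\mathbb T_L$, there are $v_n\in H^1(\mathbb T_L)$ with $v_n\to v$ in $L^1$ and $\mu_{\eta_n}[v_n]\rightharpoonup^*\mu_0[v]$.

*Proof of (a).* The $v_n$ are bounded in $L^2$, and $\operatorname{dist}(v_n,\{a,b\})\to0$ in measure. Given $y_0\in O$, take a Lipschitz function $\Phi$ equal to $0$ near $a(y_0)$ and to $1$ near $b(y_0)$. Near $y_0$ we have $|\nabla(\Phi\circ v_n)|\le C\sqrt{W(y,v_n)}\,|\nabla v_n|$, so $\Phi\circ v_n$ is bounded in $BV$ there. This gives a limit $v\in\{a,b\}$ that is locally $BV$ in $O$.

The same argument applies in half-balls at $\Sigma$ where $a_l\ne b_l$. Where $a_l=b_l$, the trace of $v$ exists trivially. So $v$ has one-sided traces a.e. on $\Sigma$.

Let $\mu$ be a weak* limit of the energy measures. For $\mathcal H$-a.e. $y_0\in J_v$, the two half-balls $B_r^\pm(y_0)$ determined by the jump normal $\nu$ avoid $\Sigma$ when $r$ is small. Define $d_r$ as $d_W$, using the potentials $W_r^\pm=\inf_{y\in B_r^\pm}W(y,\cdot)$. We claim that
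$$\liminf_{r\to0}d_r(v^-,v^+)\ge d_W(y_0,v^-,v^+).\tag{2}$$
By (H3), almost optimal curves stay in a fixed ball. In that ball, for small $r$, we have $W_r^\pm\ge(1-\beta)^2W^\pm(y_0,\cdot)$ outside the $\beta$-balls around the wells of $W^\pm(y_0,\cdot)$. On each half of the curve, and for each well in turn, replace the part between the first entry into its $\beta$-ball and the last exit by a segment. This gives $d_W\le(1-\beta)^{-1}d_r+C\beta$, and (2) follows.

On almost every chord of $B_r$ parallel to $\nu$, the energy of $v_n$ is at least $d_r(v_n(y^-),v_n(y^+))$ for any points $y^\pm\in B_r^\pm$ of the chord. Let $n\to\infty$ along an a.e. convergent subsequence, average over $y^\pm$, and integrate over the chords using Fatou's lemma. The functions $d_r$ are equi-Lipschitz on bounded sets, so (2) gives
$$\liminf_{r\to0}\frac{\mu(\overline{B_r(y_0)})}{\mathcal H(B_r(0)\cap\nu^\perp)}\ge d_W(y_0,v^-,v^+).$$
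A lower bound on these densities implies $\mu\ge\mu_0[v]$ [AFP, Theorem 2.56].

*Proof of (b).* By (a), it suffices to bound the total energy from above. By a diagonal argument, we may make arbitrarily small errors in energy and in $L^1$.

First replace $v$ by $a$ on $\{|a-b|\le t\}$. The energy increases by at most $Ct\,(1+\mathcal H(\{|a-b|=t\}\setminus\Sigma))$. By the coarea formula, this tends to $0$ along some sequence $t\to0$. After the replacement, $\{v\ne a\}$ has finite perimeter by Federer's criterion.

Refine the partition so that $\operatorname{diam}E_l<1/2$. We may then assume that $v(y)=c_{s(y)}(y)$, where $s$ is a finite-valued $BV$ map recording the polyhedron and the well, and each $c_k$ is Lipschitz on the torus.

Let $\chi_k^\eta$ be the mollification of $1_{\{s=k\}}$ at scale $\eta$, and put $v_\eta^0=\sum\chi^\eta_kc_k$. Its energy density is at most
$$C\eta+C\sum_k\big(\eta^{-1}|\chi_k^\eta-1_{\{s=k\}}|+|\nabla\chi_k^\eta|\big).$$
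Hence $\limsup\int\psi\,d\mu_\eta[v^0_\eta]\le C\int_{J_s}\psi\,d\mathcal H$ for continuous $\psi\ge0$.

At $\mathcal H$-a.e. $y_0\in J_s$, the functions $c^\pm$ selected on the two sides are wells throughout small half-balls. Put $f(y_0)=d_W(y_0,c^-(y_0),c^+(y_0))$. Parametrize an almost optimal polygonal curve so that $|\gamma'|^2=W^\pm(y_0,\gamma)+\beta'$, with $\beta'$ small. This gives a Lipschitz profile $\gamma$, constant outside some interval $[-T,T]$, with
$$\int_{\mathbb R}W^{\operatorname{sign}r}(y_0,\gamma)+|\gamma'|^2\,dr\le f(y_0)+\beta/2 .$$
Let $\vartheta$ be a smooth step from $0$ to $1$ on $[-T,T]$. With $r=(y-y_0)\cdot\nu/\eta$, set
$$v_\eta^B=\gamma(r)+\vartheta(r)\big(c^+(y)-c^+(y_0)\big)+(1-\vartheta(r))\big(c^-(y)-c^-(y_0)\big).$$
If the ball $B$ centred at $y_0$ is small enough, (H1) gives
$$\limsup\int\varphi_B\,d\mu_\eta[v^B_\eta]\le(f(y_0)+\beta)\int_{H_B}\varphi_B\,d\mathcal H .$$

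Apply Lemma 2 to $f+\beta$. In each ball, glue $v_\eta^B$ to $v_\eta^0$ by Lemma 1, with weights $\varphi_B$ and $1-\varphi_B$. Some realization has energy at most $\mu_0[v](\mathbb T_L)+C\beta+o(1)$, and it lies within $C\beta+o(1)$ of $v$ in $L^1$. ∎

## 3. Lattice tools

Distances between sites are in the maximum norm. We use the following notation.

- $B(z,R)$ is the set of sites within distance $R$ of $z$, and $z'\sim z$ means $z'\in B(z,1)$.
- $\operatorname{osc}_z\phi$ is the oscillation of $\phi$ on $B(z,1)$, and $\partial A=\{z:\operatorname{osc}_z1_A=1\}$.
- $Z_n=\{z:D_z\subset\Omega_n\}$ and $\overline Z_n=\{z:D_z\cap\Omega_n\ne\emptyset\}$.
- $p_\Omega$ is a constant with $|\{\operatorname{dist}(\cdot,\partial\Omega)<r\}|\le p_\Omega r$ for small $r$.

If $0\le\phi\le1$ and $t$ is uniform in $(0,1)$, then
$$\mathbb P(z\in\{\phi>t\})=\phi(z),\qquad\mathbb P(z\in\partial\{\phi>t\})=\operatorname{osc}_z\phi.\tag{3}$$
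We only use tori with $L\ge5$. This does not change $e_\eta$.

Let
$$\xi_n[v]=\mu_{\eta_n}[v]-(\lambda_n\cdot v+e_n)\mathcal L^N,\qquad X_n(v,z)=\int_U\zeta_z\,d\xi_n[v].$$
The index $n=\infty$ denotes the sharp case, with $\eta_\infty=0$. By (H3), $\eta^{-1}W-\lambda_n\cdot p\ge-C\|\lambda_n\|_\infty$. Together with Proposition 3(b), this shows that $e_n$ is bounded and that $\limsup e_n\le e$. It also gives
$$X_n(v,z)\ge-C(\|\lambda_n\|_\infty+|e_n|)\ge-C.\tag{4}$$
For $U=\Omega_n$ put
$$\mathcal G_n(v;\varphi)=\delta^{N-1}\sum_z\varphi(\delta z)X_n(v,z),$$
so that $\mathcal G_n(v;1)=\mathcal G_n(v)$.

**Lemma 4 (patching).** Let $n\le\infty$. For each site let $v_z$ be admissible on $D_z\cap U$, and put
$$\Delta_z=\max_{z'\sim z}\int_{D_z\cap D_{z'}}|v_z-v_{z'}|\wedge1 .$$
For every weight $0\le\psi\le1$ on the sites there is an admissible $v$, pointwise a convex combination of the active $v_z$, with
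$$\sum_z\psi(z)X_n(v,z)\le\sum_z\psi(z)X_n(v_z,z)+C\sum_z\Delta_z+C\sum_{z:\,\Delta_z>0}(\eta_n+\operatorname{osc}_z\psi)\big(1+\mu_{\eta_n}[v_z](D_z)\big).$$

*Proof.* Apply Lemma 1 to the partition $(\zeta_z)$ and integrate against $\Psi=\sum\psi(z)\zeta_z$. The linear terms produce no error, because $\mathbb Ev=\sum\zeta_zv_z$. It remains to estimate
$$\sum_z\int(\Psi-\psi(z))\zeta_z\,d\xi_n[v_z]=\frac12\sum_{z\sim z'}(\psi(z')-\psi(z))\int\zeta_z\zeta_{z'}\,d\big(\xi_n[v_z]-\xi_n[v_{z'}]\big).$$
Only pairs with $\Delta_z,\Delta_{z'}>0$ contribute, and $|\xi_n[v_z]|(D_z)\le C(1+\mu_{\eta_n}[v_z](D_z))$. Now choose a realization. ∎

Unless stated otherwise, we patch with $\psi=1$.

**Lemma 5 (taming).** There is a constant $\Lambda$, independent of $U$ and of large $n<\infty$, with the following property. Let $\Pi$ satisfy $|\Pi(v)-\Pi(v')|\le\int_U|v-v'|\wedge1$. Then $\xi_n[\cdot](U)+\Pi$ has a minimizer, and every minimizer $v$ satisfies
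$$\mu_{\eta_n}[v](D_z)\le\Lambda\quad\text{for all }z.$$

We call maps satisfying this bound *tame*.

*Proof.* Existence follows from the direct method. Let $z$ maximize $K=\mu_\eta[v](D_z)$, and let $\varphi=\sum_{z'\sim z}\zeta_{z'}$, which equals $1$ on $D_z$. Let $v^0$ be the periodic recovery sequence for $a$. Glue $v^0$ and $v$ with weights $\varphi$ and $1-\varphi$. Minimality and the bound $|v|\le C(1+W(y,v))$ give
$$K\le\int\varphi\,d\mu_\eta[v]\le C+C\eta K .$$
So $K\le2C$ for small $\eta$. ∎

**Lemma 6 (sharpening).** We have $e_n\to e$. There are numbers $\omega_n\to0$ with the following property. If $v$ is tame and $D_z\subset U$, there is a sharp map $v_z^\sharp$ on $D_z$ with
$$\|v_z^\sharp-v\|_z\le\omega_n,\qquad\mu_0[v^\sharp_z](D_z)\le\Lambda,\qquad X_\infty(v_z^\sharp,z)\le X_n(v,z)+\omega_n .$$

*Proof.* By periodicity take $z=0$. Proposition 3(a) and an argument by contradiction give the statement with $X_\infty+e$ and $X_n+e_n$ in place of $X_\infty$ and $X_n$.

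Take a minimizer on a torus whose mean energy is at most $e_n+1/n$. It is tame. Sharpen it at every site and patch the pieces, for which $\Delta_z\le2\omega_n$. This gives $e\le e_n+1/n+C\omega_n$. Hence $e_n\to e$, and it remains to enlarge $\omega_n$. ∎

**Lemma 7.** If $v$ is tame on $\Omega_n$ and $0\le\varphi\in C^1(\mathbb R^N)$, then
$$\mathcal G_n(v;\varphi)\ge-C\|\varphi\|_{C^1},\qquad\mathcal G_n(v;\varphi)\ge-C\int_\Omega|\nabla\varphi|-C\int_{\partial\Omega}\varphi\,d\mathcal H-o(1).\tag{5}$$
Here the norm is taken on a fixed ball containing $\overline\Omega$ in its interior, and $C$ depends on $\Omega$.

Moreover, some tame $v_n$ satisfy $\mathcal G_n(v_n)\le Cp_\Omega+o(1)$, with $C$ independent of $\Omega$.

*Proof.* Let $w$ minimize $\xi_n$ on a torus into which a neighbourhood of $\Omega_n$ embeds. Translate $w$ by a uniformly random site. Every translate is a minimizer, and $\mathbb EX_n(w,z)\ge0$ by the definition of $e_n$.

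For $A\subset Z_n$, patch $v$ on $A$ with $w$ elsewhere. Minimality gives
$$\sum_AX_n(v,z)\ge\mathbb E\sum_AX_n(w,z)-C\#\partial A\ge-C\#\partial A .$$
By (3), $\sum\phi X_n(v,\cdot)\ge-C\sum\operatorname{osc}_z\phi$ for all $\phi\ge0$ supported in $Z_n$. Take $\phi=\varphi(\delta\cdot)1_{Z_n}$ and use (4) on $\overline Z_n\setminus Z_n$. Since $\partial\Omega$ is Lipschitz, (5) follows.

For the last claim, choose the torus so that $\mathbb EX_n(w,z)\le\delta^2$, and restrict a suitable translate of $w$ to $\Omega_n$. ∎

## 4. Proof of Theorem A

Part 3 follows from Lemmas 5–7. The $L^2$ bound follows from (H3).

**Lower bound in part 1.** Let $u_n$ converge weakly two-scale to $u$, with bounded energy. Apply part 3 on a cube $D\subset\Omega$, with $\lambda_n=\lambda$. The lower limit of the energy in $D$ is at least
$$\int_D\Big(e_0(\lambda)+\int_Q\lambda\cdot u(x,y)\,dy\Big)dx .$$
Differentiate a weak* limit of the energy measures, and let $\lambda$ range over a countable dense set. Since $e_0$ is Lipschitz, the density of that measure is at least $\mathcal F(u(x,\cdot))$ a.e. Constant $\lambda$ give the bound for $f_{\rm hom}$.

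**Upper bound in part 1.** For $v$ sharp on $\mathbb T_L$, let $\langle v\rangle$ be the mean of its integer translates. Let $\mathcal K\subset L^2(Q;\mathbb R^M)\times\mathbb R$ consist of all pairs $(\langle v\rangle,c)$ with $c\ge L^{-N}\mu_0[v](\mathbb T_L)$. Continuous $\lambda$ are dense in $L^2$, and sharp maps are uniformly bounded. So by the Fenchel–Moreau theorem, the epigraph of $\mathcal F$ is the closed convex hull of $\mathcal K$.

Call a map $x\mapsto(u(x,\cdot),c(x))$ *attainable* if the Γ-limsup at $u$ is at most $\int_\Omega c$. A $\mathcal K$-valued map that is constant on the cubes of a grid is attainable. Indeed, patch the recovery sequences of Proposition 3(b); only $O(\delta^{1-N})$ sites have $\Delta_z>0$.

Attainability passes to weak limits by a diagonal argument, because the convergence is metrizable on bounded subsets of $L^2$. Fine mixtures give all grid maps with values in the convex hull of $\mathcal K$. Approximation by simple functions then gives all integrable maps with values in its closure. This proves the upper bound. For $f_{\rm hom}$, replace $\langle v\rangle$ by $\int_Q\langle v\rangle$.

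**Part 2.** Clearly $\mathcal F\le\widetilde G^1$. Let $w\in\{a,b\}$ a.e., with $\mathcal F(w)<\infty$. Convex combinations of elements of $\mathcal K$, together with random translations, give random periodic sharp maps $v_j$ with
$$\mathbb Ev_j\to w,\qquad\limsup_j\mathbb E\int\zeta_0\,d\mu_0[v_j]\le\mathcal F(w).$$
Since $w(y)$ is an endpoint of the segment $[a(y),b(y)]$, we have $\mathbb E|v_j-w|=|\mathbb Ev_j-w|$. By Markov's inequality, some realizations converge to $w$ in $L^1(D_0)$ and satisfy the same energy bound.

Replace each realization by a late term of its recovery sequence, and apply Proposition 3(a) on relatively compact subsets of $D_0$. We obtain that $w$ is sharp and $\widetilde G^1(w)=\int\zeta_0\,d\mu_0[w]\le\mathcal F(w)$.

Finally, the unfolding of a sequence of bounded energy has the form $a+\chi_n(b-a)+o(1)$ in $L^1(\Omega\times Q)$, with $\chi_n\in\{0,1\}$. So strong limits lie in the wells. Conversely, suppose the weak limit is $a+\chi(b-a)$ with $\chi\in\{0,1\}$. Then
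$$\int|\chi_n-\chi|\,|b-a|=\int(1-2\chi)(\chi_n-\chi)\,|b-a|\to0 .\qquad∎$$

## 5. Coarse graining

Assume (P). Put $d_i(v,z)=\|v-g_i\|_z$ and $d=\min_id_i$. Let $4\rho_0=\min_{i\ne j}\int_Q|g_i-g_j|\wedge1$, with $\rho_0=1/4$ if $m=1$. Adjacent boxes $D_z$ share a cell, so
$$d_i(v,z)+d_j(v,z')\ge4\rho_0\qquad(i\ne j,\ z\sim z').\tag{6}$$

For $\theta\in(0,\rho_0]$ put $\theta'=2^{-N-3}\theta$, and fix an integer $R=R_\theta\ge1/(\theta'c_{\theta'})$. Let $\bar d_i(v,z)$ be the average of $d_i(v,\cdot)$ over $B(z,R)$.

In this section $c$ and $C$ are independent of $\theta$ and $\Omega$. The terms $o(1)$, and the meaning of "large $n$", may depend on both.

**Lemma 8.** Let $v$ be sharp on $\mathbb T_L$, with $L>10R$. Let $z_1,\dots,z_K$ have mutual distances greater than $R$, and suppose that $\min_i\bar d_i(v,z_k)\ge\theta/2$ for all $k$. Then
$$\sum_zX_\infty(v,z)\ge c\,\theta^{1-1/N}R^{N-1}K .$$

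*Proof.* We claim that each block $B=B(z_k,R)$ satisfies one of
$$\#\{z\in B:d>\theta'\}\ge\theta'\#B,\qquad\#\{z\in B:d>\rho_0\}\ge c\,\theta^{1-1/N}R^{N-1}.$$
Suppose the first inequality fails. Then the largest of the sets $S_i=\{z\in B:d_i\le\rho_0\}$ has at least $\#B/(2m)$ sites, and $d_i=d$ on it by (6).

If $\#(B\setminus S_i)\le\theta'\#B$, then $\bar d_i(v,z_k)\le\theta'+2^{N+1}\theta'<\theta/2$, which is excluded. So $S_i$ and $B\setminus S_i$ both have at least $c\theta\,\#B$ sites. By the relative isoperimetric inequality in a cube, at least $c(\theta\#B)^{1-1/N}$ sites of $B\setminus S_i$ are adjacent to $S_i$. By (6), these sites have $d>\rho_0$. This proves the claim.

The blocks have bounded overlap, and at least half of them satisfy the same alternative. Apply (P) with $\rho=\theta'$ or with $\rho=\rho_0$, and use $c_{\theta'}\theta'R\ge1$. ∎

**Lemma 9.** Let $U_n$ be $\Omega_n$, or tori whose sides tend to infinity. Let $v_n$ be tame on $U_n$, with $\sum_zX_n(v_n,z)\le o(|U_n|)$. Fix $\rho\in(0,\rho_0]$. Then for all but $o(|U_n|)$ sites $z$ there is $j$ such that $d_j(v_n,\cdot)\le\rho$ on $B(z,R)$.

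*Proof.* Sharpen at all sites with $D_z\subset U_n$. If $U_n=\Omega_n$, use $g_1$ at the remaining sites of a large torus. Patching gives a sharp map of total excess $o(|U_n|)$. Away from the boundary, it is within $C\omega_n$ of $v_n$ at every site. By (P), $d(v_n,z)\le\rho$ at all but $o(|U_n|)$ sites. Conclude by (6). ∎

### Metastable states

On $\mathbb T_{L_n}$, with $L_n=\lceil\delta_n^{-2}\rceil$, minimize
$$\sum_z\big(X_n(w,z)+\pi_i(w,z)\big),\qquad\pi_i(w,z)=2^{-N}\big(\bar d_i(w,z)-\rho_0\big)_+ .\tag{7}$$
By Lemma 5, minimizers exist and are tame. Denote the minimum by $k_n^iL_n^N$. It depends on $\theta$, and $k_n^i\ge0$.

Let $w_n^i$ be a minimizer translated by a uniformly random site. Then, for every $z$,
$$\mathbb E\big[X_n(w^i_n,z)+\pi_i(w_n^i,z)\big]=k_n^i\to0,\qquad\mathbb E\,d_i(w_n^i,z)\to0 .\tag{8}$$
For the first limit, test (7) with the recovery sequence of $g_i$. For the second, apply Lemma 9. A site with index $j\ne i$ in that lemma has $\pi_i\ge2^{1-N}\rho_0$, while the mean of $\pi_i$ is at most $k_n^i$. So such sites form a vanishing fraction.

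**Lemma 10.** Let $v$ be tame on $\Omega_n$, and let $\phi:\mathbb Z^N\to[0,1]$. Suppose that $B(z,R)\subset Z_n$ and $\bar d_i(v,z)\le\rho_0$ for every $z$ within distance $R+1$ of $\{\phi>0\}$. Then, uniformly in $v$ and $\phi$,
$$\sum_z\phi(z)\big(X_n(v,z)-k_n^i\big)\ge-C\sum_z\operatorname{osc}_z\phi\,\big(d_i(v,z)+o(1)\big).$$

*Proof.* By (3) we may take $\phi=1_A$. Embed $\Omega_n$ in $\mathbb T_{L_n}$. Let $v'$ be obtained by patching $v$ on $A$ with $w=w^i_n$ elsewhere. There are three kinds of sites.

- If $B(z,R+1)$ misses $A$, then $\pi_i(v',z)=\pi_i(w,z)$.
- If $B(z,R+1)\subset A$, then $\pi_i(v',z)=0$.
- At most $CR^N\#\partial A$ sites remain. At these, $\bar d_i(v',z)\le\bar d_i(v,z)+\bar d_i(w,z)$, so $\pi_i(v',z)\le\bar d_i(w,z)$.

Compare $w$ with $v'$ in (7) and cancel the terms outside $A$. Lemma 4 gives
$$\sum_A(X_n+\pi_i)(w,z)\le\sum_AX_n(v,z)+C\sum_{\partial A}\big(d_i(v,z)+d_i(w,z)+\eta\big)+\sum_{\text{third kind}}\bar d_i(w,z).$$
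Take expectations and use (8). ∎

### Good and bad sites

Let $v$ be tame on $\Omega_n$. Call $z$ *$i$-good* if $B(z,R+1)\subset Z_n$ and $\bar d_i(v,z)\le\theta$. Call all other sites of $\mathbb Z^N$ *bad*. By (6), the index of a good site is unique, and adjacent good sites have the same index. Define a partition of unity on the sites by
$$\phi_0=\min\big\{1,\ (3-\operatorname{dist}(\cdot,\text{bad})/R)_+\big\},\qquad\phi_i=(1-\phi_0)\,1_{\{i\text{-good}\}} .$$

Let $z_1,\dots,z_K$ be a maximal family of bad sites in $\overline Z_n$ with mutual distances greater than $R$. Let $Y$ be the set of sites of $\overline Z_n$ within distance $3R+1$ of a bad site. A bad site adjacent to a good one lies in $Z_n$. Therefore $Y\subset\bigcup_kB(z_k,4R+1)$ and $\#Y\le CR^NK$.

For $i\ge1$ we have $\operatorname{osc}_z\phi_i\le2/R$, and this oscillation vanishes unless $z$ is an $i$-good site of $Y$. Such sites are covered by $CK$ blocks $B(z,R)$ with $i$-good centres. Hence, for large $n$,
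$$\sum_{i\ge1}\sum_z\operatorname{osc}_z\phi_i\,\big(d_i(v,z)+o(1)\big)\le C\theta R^{N-1}K .\tag{9}$$
Lemma 10 applies to each $\phi_i$ and gives
$$\sum_{i\ge1}\sum_z\phi_i(z)\big(X_n(v,z)-k_n^i\big)\ge-C\theta R^{N-1}K .\tag{10}$$

**Proposition 11.** There is $\theta_0>0$ such that, for $\theta\le\theta_0$, large $n$ and every tame $v$,
$$c\,\theta^{1-1/N}(\delta R)^{N-1}K+\sum_{i\ge1}\frac{k_n^i}\delta\,\delta^N\sum_z\phi_i(z)\le\mathcal G_n(v)+Cp_\Omega .\tag{11}$$

*Proof.* Let $t$ be uniform in $(0,1)$. Choose sharp pieces by
$$\hat v_z=g_i\ \text{ if }\phi_i(z)>t\text{ for some }i\ge1,\qquad\hat v_z=v_z^\sharp\ \text{ at the other sites of }Z_n.\tag{12}$$
Use $g_1$ at the remaining sites of a large torus, and patch to obtain $\hat v$.

A site of $Z_n$ receives $v^\sharp_z$ with probability $\phi_0(z)$, and all sites that can receive it lie in $Y$. Two adjacent sharpened pieces differ by at most $2\omega_n$. A sharpened piece adjacent to $g_i$ produces a mismatch of at most $d_i(v,z)+\omega_n$ at either site, and both sites lie in $\partial\{\phi_i>t\}$. Inside $Z_n$, different ground states are never adjacent. By (3), (9) and Lemma 6,
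$$\mathbb E\sum_zX_\infty(\hat v,z)\le\sum_{Z_n}\phi_0(z)X_n(v,z)+C\theta R^{N-1}K+Cp_\Omega\delta^{1-N}.\tag{13}$$

All but $Cp_\Omega(\delta R)^{1-N}$ of the $z_k$ satisfy $B(z_k,R+1)\subset Z_n$. For these, $\phi_0=1$ on $B(z_k,R+1)$, so $\min_i\bar d_i(\hat v,z_k)\ge\theta-C\omega_n\ge\theta/2$. By Lemma 8, the left side of (13) is at least
$$c\,\theta^{1-1/N}R^{N-1}K-Cp_\Omega\delta^{1-N}.$$
Add (10), and use (4) on $\overline Z_n\setminus Z_n$. This gives (11) with the coefficient $c\,\theta^{1-1/N}-C\theta$. For small $\theta$, that coefficient is at least $\frac c2\theta^{1-1/N}$. ∎

## 6. The sharp surface energy

We first record a consequence of Lemma 4. Let $v_n\to s$ and $v_n'\to s'$ be tame, and let $\varphi\in C^1(\mathbb R^N;[0,1])$. *Patching along $\varphi$* means using $v_n$ where $\varphi(\delta z)>t$ and $v_n'$ elsewhere, with $t$ uniform in $(0,1)$. By (3), the result $\tilde v_n$ satisfies
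$$\mathbb E\,\mathcal G_n(\tilde v_n)\le\mathcal G_n(v_n;\varphi)+\mathcal G_n(v_n';1-\varphi)+C\int_{\{s\ne s'\}}|\nabla\varphi|+o(1),\tag{14}$$
$$\mathbb E\operatorname{dist}_n(\tilde v_n,s')\le\int_{\{s\ne s'\}}\varphi+o(1).$$
The same holds for sharp maps, with $X_\infty$ in place of $X_n$. No tameness is then needed, since $\eta_\infty=0$.

**Lemma 12.** The function $\sigma_{ij}$ is bounded and Borel. For every $\nu$ and $\beta>0$ there is a sharp map $V$ on $\mathbb R^N$ with the following properties:

- $V=g_{ij}^\nu$ outside a slab around $\nu^\perp$;
- only finitely many restrictions $V(z+\cdot)|_{D_0}$ occur;
- for $0\le\varphi\in C_c^1$ and sites $z_n$ with $\delta_nz_n\to x_0$,
$$\limsup_n\delta^{N-1}\sum_z\varphi(\delta z)X_\infty(V(\cdot-z_n),z)\le(\sigma_{ij}(\nu)+\beta)\int_{x_0+\nu^\perp}\varphi\,d\mathcal H .$$

*Proof.* The competitor $g^\nu_{ij}$ gives $\sigma_{ij}\le C$. Conversely, patch any competitor with $g_1$ outside $TQ^\nu$, on a large torus. The total excess is nonnegative, so $\sigma_{ij}\ge-C$. For fixed $T$, the infimum in (1) depends only on $\mathbb Z^N\cap TQ^\nu$ and on finitely many signs of $z\cdot\nu$. Hence $\sigma_{ij}$ is Borel.

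Take a large $T$ and a competitor $v_T$ with excess at most $(\sigma_{ij}(\nu)+\beta/2)T^{N-1}$. If $N=1$, let $V=v_T$.

Otherwise, tile $\nu^\perp$ by cubes of side $T+2\sqrt N$ parallel to $Q^\nu$, and round their centres to sites $y_k$. Set $V=v_T(\cdot-y_k)$ on the cells with all vertices in $y_k+TQ^\nu$, and $V=g_{ij}^\nu$ on all other cells. In each tile, only $O(T^{N-2})$ sites near $\nu^\perp$ lie in a gap or see a mismatch of boundary data. Each of them changes the excess by at most $C$. For large $T$, the excess per tile is therefore at most $(\sigma_{ij}(\nu)+\beta)(T+2\sqrt N)^{N-1}$. Riemann sums give the last claim. ∎

**Lemma 13.** Let $\Omega'\Subset\Omega$ be open and let $s\in BV(\Omega;\{1,\dots,m\})$. Let $\hat v_n$ be sharp on $\Omega'/\delta_n$, with $\hat v_n\to s$ in $\Omega'$. Assume that $\hat v_n$ equals a ground state on $D_z$ for all but $O(\delta^{1-N})$ of the sites with $D_z\subset\Omega'/\delta_n$. Then, for $0\le\varphi\in C_c^1(\Omega')$,
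$$\liminf_n\delta^{N-1}\sum_z\varphi(\delta z)X_\infty(\hat v_n,z)\ge\int_{J_s}\varphi\,\sigma\,d\mathcal H .$$

*Proof.* Let $\alpha_n$ be the measure with mass $\delta^{N-1}X_\infty(\hat v_n,z)$ at $\delta z$. By (4), the negative parts of $\alpha_n$ have bounded mass. We may assume that $\int\varphi\,d\alpha_n$ has a finite limit. Then a subsequence converges locally weakly* on $\{\varphi>0\}$ to a measure $\alpha$, and $\lim\int\varphi\,d\alpha_n\ge\int\varphi\,d\alpha$. We show that $\alpha\ge\sigma\,\mathcal H\llcorner J_s$ on $\{\varphi>0\}$.

Let $\psi\in C_c^1(\{\varphi>0\};[0,1])$. Patch $\hat v_n$ with $g_i$ along $\psi$, on a large torus. The total excess is nonnegative, so (14) gives
$$\int\psi\,d\alpha\ge-C\min_i\int_{\{s\ne i\}}|\nabla\psi| .$$
Suppose $\psi$ is supported in a cube $D$ of side $r$, with $|\nabla\psi|\le C/r$. By Poincaré's inequality the right side is at least $-C\mathcal H(J_s\cap D)$. Fine partitions of unity then give $\alpha\ge-C\mathcal H\llcorner J_s$.

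It remains to show that the density $f$ of $\alpha$ with respect to $\mathcal H\llcorner J_s$ is at least $\sigma$. At $\mathcal H$-a.e. $x_0\in J_s$, the measure $\alpha$ blows up to $f(x_0)\mathcal H\llcorner\nu^\perp$, and $s$ blows up to a planar jump $s_0$ from $i$ to $j$.

Take $\vartheta\in C_c^1(Q^\nu;[0,1])$ and $\psi=\vartheta((\cdot-x_0)/r)$. Let $z_n$ be a site nearest to $x_0/\delta$. Patch $\hat v_n$ with $g_{ij}^\nu(\cdot-z_n)$ along $\psi$. After translation, the result is a competitor in (1) for $T=\lfloor r/\delta\rfloor$. Hence
$$\sigma_{ij}(\nu)\,r^{N-1}\le\int\psi\,d\alpha+Cr^{N-1}\int_{Q^\nu\cap\nu^\perp}(1-\vartheta)\,d\mathcal H+C\int_{\{s\ne s_0\}}|\nabla\psi| .$$
Divide by $r^{N-1}$, let $r\to0$, and then let $\vartheta\uparrow1$. ∎

## 7. Proof of Theorem B

Constants may now depend on $\Omega$ and on energy bounds. Let $\theta$ range over $\{2^{-j}\theta_0:j\ge0\}$. Pass to a subsequence along which all the limits $\kappa_i^\theta=\lim_nk_n^i/\delta_n\in[0,\infty]$ exist. Put
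$$\kappa_i=\inf_\theta\kappa_i^\theta,\qquad I=\{i:\kappa_i<\infty\}.$$

The bound $\mathcal G_n\ge-C$ has two consequences that we use repeatedly.

*Reduction to tame sequences.* Given $v$, apply Lemma 5 with $\Pi=\int|\cdot-v|\wedge1$. In the variable $x$, the minimizer $u'$ satisfies
$$\mathcal G_n(u')+\delta^{-1}\int_\Omega|u'-u|\wedge1\le\mathcal G_n(u).$$
So a sequence of bounded energy can be made tame without raising its energy or changing its limits.

*Selection.* Suppose a random map $v$ has $\mathbb E\operatorname{dist}_n(v,s)\le\rho^2<1$. By Markov's inequality, some realization satisfies
$$\operatorname{dist}_n(v,s)\le\rho,\qquad\mathcal G_n(v)+C\le(1-\rho)^{-1}\big(\mathbb E\,\mathcal G_n(v)+C\big).\tag{15}$$

### Step 1: Compactness

Let $v_n$ be tame with bounded energy. By (11), for each $\theta$,
$$\#Y=O(\delta^{1-N}),\qquad\theta(\delta R)^{N-1}K\le C\theta^{1/N},\tag{16}$$
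where the last constant is independent of $\theta$.

Let $s_n(x)=i$ if $\lfloor x/\delta\rfloor$ is $i$-good, and $s_n(x)=0$ otherwise. Jumps of $s_n$ occur only next to bad sites in $Y$. So $s_n$ is bounded in $BV$, and $|\Omega\cap\{s_n=0\}|\to0$. A subsequence converges to some $s\in BV(\Omega;\{1,\dots,m\})$.

Lemma 9, with arbitrarily small $\rho\le\theta$, gives
$$\delta^N\sum_i\ \sum_{z\ i\text{-good}}d_i(v_n,z)\to0 .\tag{17}$$
Thus $v_n\to s$, which proves part 1. Since the $g_i$ are distinct, $s$ does not depend on $\theta$.

### Step 2: The lower bound in the interior

Let $v_n\to s$ be as in Step 1, let $\varphi\in C_c^1(\Omega;[0,1])$, and put $\psi=\varphi(\delta\cdot)$. Apply Lemma 10 to $\psi\phi_i$. We have
$$\operatorname{osc}_z(\psi\phi_i)\le\operatorname{osc}_z\phi_i+C\delta\|\nabla\varphi\|_\infty1_{\{i\text{-good}\}}(z).$$
Therefore (9), (16) and (17) give
$$\liminf_n\delta^{N-1}\sum_{i\ge1}\sum_z\psi\phi_i\,X_n(v_n,z)\ge\int_\Omega\varphi\,\kappa_s-C\theta^{1/N}.$$

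Next choose an open set with $\operatorname{supp}\varphi\subset\Omega'\Subset\Omega$. Patch the pieces (12) on $\Omega'/\delta$, this time with weight $\psi$. The estimate is the same as in (13), except for two points. There is no boundary error. The additional error in Lemma 4 is $O(\delta\,\#Y)$. So some realization $\hat v_n$ satisfies
$$\delta^{N-1}\sum_z\psi X_\infty(\hat v_n,z)\le\delta^{N-1}\sum_z\psi\phi_0X_n(v_n,z)+C\theta^{1/N}+o(1).$$
At every $i$-good site outside $Y$ we have $\hat v_n=g_i$ on $D_z$. So Lemma 13 applies. Add the two estimates and let $\theta\to0$:
$$\liminf_n\mathcal G_n(v_n;\varphi)\ge\int\varphi\,d\mathfrak n_s,\qquad\mathfrak n_s:=\sigma\,\mathcal H\llcorner J_s+\kappa_s\,\mathcal L^N\llcorner\Omega .\tag{18}$$

### Step 3: Limit measures

Apply (5) to $\|\varphi\|_\infty\pm\varphi$. This gives $|\mathcal G_n(v_n;\varphi)|\le C\|\varphi\|_{C^1}$. Along a subsequence, $\mathcal G_n(v_n;\cdot)$ therefore converges to a distribution $\mathfrak m$ supported in $\overline\Omega$. By (18), $s$ takes values in $I$, and $\mathfrak m\ge\mathfrak n_s$ in $\Omega$.

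Choose $\vartheta_r\in C_c^1(\Omega;[0,1])$ equal to $1$ at distance at least $r$ from $\partial\Omega$, with $|\nabla\vartheta_r|\le C/r$. For $\varphi\ge0$, apply (18) to $\varphi\vartheta_r$ and (5) to $\varphi(1-\vartheta_r)$, and let $r\to0$. We obtain
$$\mathfrak m\ge\mathfrak n_s-C\,\mathcal H\llcorner\partial\Omega .\tag{19}$$
In particular, $\mathfrak m$ is a finite measure.

### Step 4: The boundary densities

For $i\in I$ let
$$\Gamma_i=\lim_{\rho\to0}\liminf_n\ \inf\{\mathcal G_n(v):\operatorname{dist}_n(v,i)\le\rho\}.$$
Restrict $w_n^i$ to $\Omega_n$. By (8) and tameness, $\mathbb E\operatorname{dist}_n(w_n^i,i)\to0$, and for $\varphi\ge0$,
$$\limsup_n\mathbb E\,\mathcal G_n(w_n^i;\varphi)\le\kappa_i^\theta\int_\Omega\varphi+C\int_{\partial\Omega}\varphi\,d\mathcal H ,\tag{20}$$
with $C$ independent of $\theta$. By (15), $\Gamma_i$ is finite.

For each $i\in I$ in turn, pass to a subsequence carrying tame maps $v_n^i\to i$ with $\mathcal G_n(v_n^i)\to\Gamma_i$ and with a limit measure $\mathfrak m^i$. Further subsequences then leave $\Gamma_i$ unchanged. This fixes the subsequence in part 2.

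Patch $w_n^i$ with $v_n^i$ along $\varphi$. The result still converges to $i$ in expectation. By (14), (15) and (20),
$$\mathfrak m^i(1)=\Gamma_i\le\kappa^\theta_i\int_\Omega\varphi+C\int_{\partial\Omega}\varphi\,d\mathcal H+\mathfrak m^i(1-\varphi).$$
Take the infimum over $\theta$ and compare with (19). It follows that
$$\mathfrak m^i=\kappa_i\,\mathcal L^N\llcorner\Omega+\tau_i\,\mathcal H\llcorner\partial\Omega\quad\text{with }|\tau_i|\le C.\tag{21}$$
This defines $\tau_i$ for $i\in I$. Set $\tau_i=0$ for $i\notin I$.

### Step 5: The liminf inequality

For $s\in BV(\Omega;I)$ there are smooth partitions of unity $(\chi_i^h)_{i\in I}$ on $\mathbb R^N$ such that $\chi_i^h\to1_{\{s=i\}}$ strictly in $BV(\Omega)$ as $h\to0$. To construct them, extend the vector of indicators without variation on $\partial\Omega$, project onto the simplex, and mollify. Strict convergence implies that the traces converge in $L^1(\partial\Omega)$ [AFP, Proposition 3.21 and Theorem 3.88].

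Let $v_n\to s$ be tame. Pass to a subsequence realizing the lower limit of the energies, assumed finite, and let $\mathfrak m$ be its limit measure. Patch $v_n$ with $v_n^i$ along $\varphi\chi_i^h$. The expected distance of the result from $i$ is at most $\int_{\{s\ne i\}}\chi_i^h+o(1)$. By (14), (15) and the definition of $\Gamma_i$,
$$\mathfrak m^i(\varphi\chi_i^h)\le\mathfrak m(\varphi\chi_i^h)+C\int_\Omega\varphi|\nabla\chi_i^h|+o(1)\qquad\text{as }h\to0 .$$
Sum over $i\in I$, let $h\to0$, and use (21):
$$\int_\Omega\varphi\,\kappa_s+\int_{\partial\Omega}\varphi\,\tau_s\,d\mathcal H\le\mathfrak m(\varphi)+C\int_{J_s}\varphi\,d\mathcal H .$$
With $\varphi=1-\vartheta_r$ and $r\to0$, this gives $\mathfrak m(\partial\Omega)\ge\int_{\partial\Omega}\tau_s\,d\mathcal H$. Together with (18),
$$\lim_n\mathcal G_n(v_n)=\mathfrak m(\overline\Omega)\ge\mathcal G(s).$$

### Step 6: The limsup inequality

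Let $s\in BV(\Omega;I)$ and $\beta>0$. For each $i\in I$ fix $\theta$ with $\kappa_i^\theta<\infty$, and use the corresponding $w_n^i$. Apply Lemma 2 with $f=\sigma+\beta$.

For each ball $B$, take the map $V$ of Lemma 12 for the jump of $s$ at $x_B$, translated to a site nearest to $x_B/\delta$. Widen its slab by a few cells. Each of the finitely many local patterns of $V$ extends to a sharp map on $\mathbb T_2$. So Proposition 3(b) gives maps $V_{n,z}\in H^1(D_z)$ of uniformly bounded energy such that, uniformly in $z$,
$$\|V_{n,z}-V\|_z\to0,\qquad X_n(V_{n,z},z)-X_\infty(V,z)\to0 .$$

Let $t,t'$ be uniform in $(0,1)$, independent of each other and of the random translations. Choose the piece at $z$ as follows.

- If $\varphi_B(\delta z)>t$ and $z$ lies in the slab of $B$, use $V_{n,z}$.
- If $\varphi_B(\delta z)>t$ and $z$ lies outside that slab, on the side of phase $i$, use $w^i_n$.
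- Otherwise use $v_n^i$, where $\sum_{j<i}\chi^h_j(\delta z)\le t'<\sum_{j\le i}\chi_j^h(\delta z)$.

The expectation of $\delta^{N-1}\sum_zX_n(v_z,z)$ is at most
$$\sum_B\Big((\sigma(x_B)+\beta)\int_{H_B}\varphi_B\,d\mathcal H+C|B|\Big)+\sum_i\mathfrak m^i(\varphi_0\chi_i^h)+o(1).$$

Patching adds errors of three kinds.

1. Along the slabs, mismatches between pieces of the first two types concern $O(\delta^{1-N})$ sites. By (8), each has expected cost $o(1)$.
2. Changes between different $v_n^i$ cost at most $C\sum_i\int_\Omega\varphi_0|\nabla\chi_i^h|+o(1)$.
3. The level sets of the $\varphi_B$ cost at most $C\sum_B\int|\nabla\varphi_B|\,(1-\chi^h_{s_B})+o(1)$, as in (14).

By Lemma 2, the upper limit of the last two errors as $h\to0$ is at most $C\beta$. So for small $h$ and large $n$, the patched map satisfies
$$\mathbb E\,\mathcal G_n\le\mathcal G(s)+C\beta,\qquad\mathbb E\operatorname{dist}_n(\cdot,s)\le C\beta ,$$
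with $C$ depending on $s$ but not on $\beta$. By (15) and a diagonal argument we obtain a recovery sequence.

### Step 7: The bulk coefficients

The numbers $k_n^i$ do not depend on $\Omega$. Apply (11) on the cube $(0,r)^N$ to the last sequence in Lemma 7. By (16), $\delta^N\sum_{i\ge1}\sum_z\phi_i\to r^N$. Hence $\limsup_n\min_ik_n^i/\delta_n\le C/r$ for every $r$, that is,
$$\min_ik_n^i=o(\delta_n).\tag{22}$$
Thus $\min_i\kappa_i=0$, and part 2 is proved.

For part 4, fix $\theta=\theta_0$. Choose a continuous periodic $\lambda'$ with $q=\int_Q\lambda'\cdot(g_2-g_1)>0$; it can be constant if the means differ. Let $M_n^i(r)$ be the value of $e_n+k_n^i$ for the field $\lambda+r\lambda'$. It is a finite infimum of affine functions of $r$, hence continuous.

Let $r_n\to0$. By (8) and tameness, the minimizers of (7) for $r=0$ and for $r=r_n$ both converge to $g_i$ in the mean. Testing each problem with the minimizer of the other gives
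$$M_n^i(r_n)=M_n^i(0)-r_n\Big(\int_Q\lambda'\cdot g_i+o(1)\Big).$$
So $F_n=M_n^1-M_n^2$ satisfies $F_n(0)\to0$ and $F_n(r_n)=F_n(0)+r_n(q+o(1))$. It therefore changes sign between the points $\pm(|F_n(0)|^{1/2}+1/n)$. Choose a zero $r_n$ between them, and let $\lambda_n=\lambda+r_n\lambda'$. Then $k_n^1=k_n^2$, and (22) gives $\kappa_1=\kappa_2=0$.

### Step 8: Absence of a boundary term

Let $\lambda=0$ and $e=0$, and let $i\in I$. By (8), $\mathbb E\,\mu_{\eta_n}[w_n^i](D_z)\to0$. So (20) holds without its boundary term, and Step 4 gives $\tau_i\le0$.

By (4), $X_n\ge-o(1)$ uniformly. In $\overline Z_n$, the function $\phi_0$ vanishes outside $Y$. Applying (10) and (16) to $v_n^i$ gives $\Gamma_i\ge\kappa_i|\Omega|-C\theta^{1/N}$ for every $\theta$. By (21), $\int_{\partial\Omega}\tau_i\,d\mathcal H\ge0$. Thus $\tau_i=0$, which proves part 3. ∎

## 8. Proofs of Proposition C and Corollary D

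*Proof of Proposition C.* Let $\bar e$ be the common value of $\widetilde G^1-\int_Q\lambda\cdot(\,\cdot\,)$ at $a$ and $b$. Let $v$ be sharp on $\mathbb T_L$. Since the wells are separated, $\chi=1_{\{v=b\}}$ lies in $BV(\mathbb T_L)$. Let $\chi^*$ be its precise representative, which equals $1/2$ on $J_\chi$. The periodic measure
$$\xi=(d_{bb}-d_{aa})\,\mathcal H\llcorner\Sigma-\lambda\cdot(b-a)\,\mathcal L^N$$
has mean zero. Checking the four possible pairs of traces gives
$$\mu_0[v](\mathbb T_L)-\int\lambda\cdot v-\bar eL^N\ge J\,|D\chi|(\mathbb T_L)+\int\chi^*\,d\xi .$$

Let $\chi_z$ be the mean of $\chi$ over $D_z$. Since $\int\zeta_z\,d\xi=0$, the trace and Poincaré inequalities on $D_z$ give
$$\Big|\int\chi^*d\xi\Big|\le\sum_z\int_{D_z}|\chi^*-\chi_z|\,d|\xi|\le C_\Sigma\,\omega\,|D\chi|(\mathbb T_L).$$
Hence $e=\bar e$ and
$$\sum_zX_\infty(v,z)\ge(J-C_\Sigma\omega)\,|D\chi|(\mathbb T_L).$$
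Poincaré's inequality also gives $\min(\|v-a\|_z,\|v-b\|_z)\le C|D\chi|(D_z)$. This proves (P).

For continuous separated wells, $d_{aa}=d_{bb}=0$. So $\omega=0$ and $J>0$.

In the even scalar case, symmetry gives $d_{aa}=d_{bb}$ and $d_{ab}=d_{ba}$. Let $r=\frac12\inf b$. The substitution $\gamma\mapsto\max(|\gamma|,r)$ turns a curve from $a^-$ to $b^+$ into one from $b^-$ to $b^+$. It saves the cost of crossing $(-r,r)$, which is uniformly positive. So again $\omega=0$ and $J>0$. ∎

*Proof of Corollary D.* Take $\lambda_n=0$. By Proposition C, condition (P) holds with $e=0$. By Theorem B(3) there is no boundary term.

The wells are Lipschitz on the torus. Testing (7) with $g_i$ gives $e_n+k_n^i\le\eta_n\int_Q|\nabla g_i|^2$. Conversely, $\mathbb Ew_n^i$ is $\mathbb Z^N$-periodic and converges to $g_i$ in $L^1(Q)$. Jensen's inequality and lower semicontinuity give
$$e_n+k_n^i\ge\eta_n\int_Q|\nabla\mathbb Ew_n^i|^2\ge\eta_n\Big(\int_Q|\nabla g_i|^2-o(1)\Big).$$
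Therefore $(e_n+k_n^i)/\delta_n\to\ell\int_Q|\nabla g_i|^2$ for every $\theta$. By (22), $e_n/\delta_n$ converges, and
$$\kappa_i+\lim_n e_n/\delta_n=\ell\int_Q|\nabla g_i|^2 .$$
Since $\varepsilon_n^{-1}G_n=\mathcal G_n+e_n|\Omega|/\delta_n$, Theorem B gives the stated limit. It does not depend on the subsequence, so the whole sequence converges. For constant wells, $e_n=k_n^i=0$ at every rate. ∎

The same computation shows why $e_n$ cannot be replaced by its limit $e$ in the definition of $\mathcal G_n$. If both wells are continuous, separated and nonconstant, and $\delta_n^2\ll\varepsilon_n\ll\delta_n$, then $(e_n-e)/\delta_n\to\infty$.

## References

[AB] L. Ambrosio, A. Braides, Functionals defined on partitions in sets of finite perimeter II, *J. Math. Pures Appl.* 69 (1990).

[ABC] N. Ansini, A. Braides, V. Chiadò Piat, Gradient theory of phase transitions in composite media, *Proc. Roy. Soc. Edinburgh Sect. A* 133 (2003).

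[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BC] A. Braides, M. Cicalese, Interfaces, modulated phases and textures in lattice systems, *Arch. Ration. Mech. Anal.* 223 (2017).

[BZ] A. Braides, C. I. Zeppieri, Multiscale analysis of a prototypical model for the interaction between microstructure and surface energy, *Interfaces Free Bound.* 11 (2009), 61–118.

[CD] R. Cristoferi, L. D'Elia, Quasi-crystalline phase separation in one dimension, arXiv:2610.39643.

[CDP] R. Cristoferi, J. Deutsch, L. Pignatelli, Low regularity potentials in heterogeneous Cahn–Hilliard functionals, arXiv:2603.25369.

[CFG] R. Cristoferi, I. Fonseca, L. Ganedi, Homogenization and phase separation with space dependent wells – The subcritical case, arXiv:2205.12893.

[CG] R. Cristoferi, G. Gravina, Sharp interface limit of a multi-phase transitions model under nonisothermal conditions, *Calc. Var. Partial Differential Equations* 60 (2021).

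[DLN] N. Dirr, M. Lucia, M. Novaga, Γ-convergence of the Allen–Cahn energy with an oscillating forcing term, *Interfaces Free Bound.* 8 (2006), 47–78.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[FM] I. Fonseca, S. Müller, Quasi-convex integrands and lower semicontinuity in $L^1$, *SIAM J. Math. Anal.* 23 (1992).

[M] S. Müller, Homogenization of nonconvex integral functionals and cellular elastic materials, *Arch. Ration. Mech. Anal.* 99 (1987).

[PS] S. A. Pirogov, Ya. G. Sinai, Phase diagrams of classical lattice systems, *Theoret. Math. Phys.* 25 (1975).

[W] S. Wojtowytsch, A note on spatially inhomogeneous Cahn–Hilliard energies, arXiv:2408.02154.
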